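\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title{The Weyl property and the differential nature\\ of weighted walks in multidimensional orthants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weighted walks with small steps in an orthant of dimension $d\geq3$, counted by starting point, end point and length. We assume that the coordinates cannot be split into two uncorrelated blocks. We prove that there are only two possibilities. If the group of the walk is finite and has the Weyl property, then the walks are counted by an orbit sum and the generating function is D-finite. In all other cases, including all other finite groups, the generating function is differentially transcendental. For these models, this confirms in a strong form a prediction of Elvey Price, Humbert and Raschel. The proof turns a differential equation into an arithmetic constraint on the whole Dirichlet spectrum of a spherical triangle, and then shows that an obtuse corner violates this constraint.
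\end{abstract}

\section{Introduction}

Fix a finite set of steps $\mathcal S\subset\Z^d$ with positive weights $w(s)$. The weight of a walk is the product of the weights of its steps. For $P,Q\in\N^d=\{0,1,\dots\}^d$, let $e(P,Q;n)$ be the total weight of the $n$-step walks from $P$ to $Q$ that never leave $\N^d$. All these numbers are recorded by the series
\[
E(u,x;t)=\sum_{P,Q\in\N^d}\ \sum_{n\geq0}e(P,Q;n)\,u^Px^Qt^n .
\]

Two questions have guided the study of these numbers: when do they have an explicit formula, and when do their generating functions satisfy differential equations? For small steps in the quadrant, starting at the origin, the answers are governed by a group of birational maps \cite{FIM,BMM}. The series is D-finite exactly when the group is finite \cite{BMM,KR,DEPR}, and most infinite groups lead to differential transcendence \cite{DHRS}.

Much less has been published for $d\geq3$. Formulas based on a sum over the group are known for reflectable walks \cite{GZ}, for step sets with many symmetries \cite{MM,MW}, and for lists of models treated by computer \cite{BBKM,Ya,BHK}. Other models with a finite group have resisted all attempts. The best known is the Kreweras model $xyz+1/x+1/y+1/z$. Its critical exponent is given by the first eigenvalue of a spherical triangle \cite{BPRT}. Irrationality of this exponent would exclude D-finiteness, but it remains unproved \cite{DS,Bi}.

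Gohier, Humbert and Raschel \cite{GHR} related the group to a Euclidean reflection group. Elvey Price, Humbert and Raschel \cite{EHR} showed that the two groups are isomorphic when the first is finite. They singled out the \emph{Weyl property}, and predicted that it characterizes the models that can be solved by the reflection principle and the orbit sum. We prove this for all connected models in every dimension $d\geq3$. We also show that, without the Weyl property, $E$ is not even differentially algebraic.

\section{Main results}

Throughout, $\mathcal S\subset\{-1,0,1\}^d$, and $\chi(x)=\sum_{s\in\mathcal S}w(s)x^s$. We always make the usual assumption
\begin{itemize}
\item[(H1)] no closed half-space with $0$ on its boundary contains $\mathcal S$.
\end{itemize}
A \emph{central weighting} multiplies $\chi$ and the variables $x_i$ by positive constants. The \emph{reversal} of a model changes each step $s$ into $-s$, and thus exchanges $P$ and $Q$.

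\subsection{The group and the Weyl property}

Write $\chi=x_iA_i+B_i+C_i/x_i$, where $A_i,B_i,C_i$ do not involve $x_i$, and put $R_i=C_i/A_i$. The involution $\varphi_i$ replaces $x_i$ by $R_i/x_i$ and fixes the other variables. It preserves $\chi$. The group of the walk is $G=\langle\varphi_1,\dots,\varphi_d\rangle$. We write $m_{ij}$ for the order of $\varphi_i\varphi_j$, and $\varepsilon$ for the character with $\varepsilon(\varphi_i)=-1$.

The function $\chi$ has a unique critical point $\boldsymbol{x_0}$ in $(0,\infty)^d$. Define angles $\theta_{ij}\in(0,\pi)$ by
\[
\cos\theta_{ij}=-\frac{\partial_i\partial_j\chi}{\sqrt{\partial_i^2\chi\;\partial_j^2\chi}}(\boldsymbol{x_0}).
\]
These are the dihedral angles of the orthant in the Euclidean structure that makes the zero-drift weighting of the walk isotropic. Let $\Gamma$ be the graph on $\{1,\dots,d\}$ that joins $i$ and $j$ when $\theta_{ij}\neq\pi/2$. The model is \emph{connected} if $\Gamma$ is.

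The model has the \emph{Weyl property} if $m_{ij}<\infty$ and $\theta_{ij}=\pi/m_{ij}$ for all $i\neq j$. Equivalently, $G$ is finite and the orthant is a chamber of the group generated by the reflections in its faces. In this case $(G,\{\varphi_i\})$ is a finite Coxeter system; see \cite{GHR,EHR}.

\subsection{A classification in every dimension $d\geq 3$}

A function $f$ is \emph{D-algebraic} in a variable $z$ if $f,\partial_zf,\partial_z^2f,\dots$ are algebraically dependent over $\C$. Allowing rational functions of all the variables as coefficients gives the same notion. The function is \emph{D-finite} if it satisfies a linear differential equation with polynomial coefficients in each variable. To extract coefficients of a rational function, we expand it in $\C((1/x_1))\cdots((1/x_d))$.

\begin{thm}\label{thm:1}
For a connected model in dimension $d\geq3$, the following are equivalent.
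\begin{itemize}
\item[(a)] The model has the Weyl property.
\item[(b)] The group $G$ is finite and, after renumbering the variables and reversing the model if necessary, we have for all $P,Q,n$
\begin{equation}\label{eq:os}
e(P,Q;n)=[x^{Q+\mathbf 1}]\ \chi(x)^n\sum_{g\in G}\varepsilon(g)\,g(x)^{P+\mathbf 1},\qquad \mathbf 1=(1,\dots,1).
\end{equation}
\item[(c)] The series $E$ is D-finite.
\item[(d)] The series $E$ is D-algebraic in each of $x_1,\dots,x_d$.
\end{itemize}
\end{thm}

For example, the three-dimensional Kreweras model has a group of order $24$ and all its angles equal $2\pi/3$. Its series $E$ is therefore not D-algebraic.

Since (c) implies (d), Theorem~\ref{thm:1} follows from the next two results. The second does not require connectedness.

\begin{thm}\label{thm:2}
For a connected model with $d\geq3$, (a) implies (b), and (b) implies (c).
\end{thm}

\begin{thm}\label{thm:3}
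Let $d\geq2$ and assume (d). Then every $m_{ij}$ is finite. Moreover, $\theta_{ij}=\pi/m_{ij}$ whenever $i$ and $j$ lie in a component of $\Gamma$ with at least three vertices.
\end{thm}

These statements have two limits. First, the proof of Theorem~\ref{thm:3} uses the variables $u$. It does not determine the nature of the series with one fixed starting point, nor that of a single excursion series. Second, for disconnected models we obtain only necessary conditions.

\subsection{The spectrum of an obtuse triangle}

Let $T$ be a triangle on the unit sphere. We write its Dirichlet eigenvalues as $\mu^2-\frac14$ with $\mu>0$, and call $\mu$ a \emph{frequency}. A function is \emph{symmetric} if it is invariant under all isometries of $T$. We call $T$ \emph{crystallographic} if its angles are rational multiples of $\pi$ with reduced denominators, in some order,
\[
(2,3,3),\qquad(2,3,4),\qquad(3,3,3)\qquad\text{or}\qquad(3,4,4).
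\]

\begin{thm}\label{thm:4}
If $T$ is crystallographic and has an obtuse angle, then the frequencies of its symmetric eigenfunctions lie in infinitely many classes modulo $\Z$.
\end{thm}

To prove Theorem~\ref{thm:3}, we reduce to three coordinates and to a crystallographic triangle. We then show that a differential equation leaves room for only finitely many classes of frequencies. No information about any individual eigenvalue is needed.

\section{Sections of dimension two and three}\label{sec:3}

A \emph{section} of a model is obtained by giving positive values to some of the variables. It again satisfies (H1). With $\sigma_i^2=(x_i\partial_i)^2\chi(\boldsymbol{x_0})$, differentiation gives
\begin{equation}\label{eq:cartan}
\frac{\partial\log R_i}{\partial\log x_j}(\boldsymbol{x_0})=2\,\frac{\sigma_j}{\sigma_i}\cos\theta_{ij}.
\end{equation}
Hence the Jacobian of $\varphi_i\varphi_j$ at $\boldsymbol{x_0}$ is a rotation of angle $2\theta_{ij}$. Also, $R_i$ depends on $x_j$ whenever $i$ and $j$ are adjacent in $\Gamma$.

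\begin{lem}\label{lem:sec}
Suppose that $m_{ij}<\infty$.
\begin{itemize}
\item[(i)] The reduced denominator of $\theta_{ij}/\pi$ is $m_{ij}$. Every section that keeps $x_i$ and $x_j$ has the same $\theta_{ij}$ and $m_{ij}$.
\item[(ii)] If $m_{ij}=2$ and $R_i$ depends on $x_j$, then $R_i$ depends on every variable on which $R_j$ depends. In particular, $R_j$ does not depend on $x_i$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The angle of the planar section in $x_i,x_j$ lies in $(\pi/m_{ij})\Z$ and is continuous in the other variables, so it is constant. By \cite[Lemma~1]{EHR}, a diffeomorphism of finite order of $(0,\infty)^2$ has the same order as its Jacobian at a fixed point. Both claims follow.

(ii) Since $\varphi_i$ and $\varphi_j$ commute, $R_i\circ\varphi_j=R_i$. Suppose that $R_j$ depends on $x_k$ and $R_i$ does not. Varying $x_k$ in this identity shows that $R_i$ is independent of $x_j$.
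\end{proof}

We use the planar classification of \cite{KY,EHR}, for which a full proof is given in \cite{DrRa}. Consider a planar model with $3\leq m_{12}<\infty$. Up to an additive constant, a central weighting, an exchange of the variables and inversions of one or both variables, it is one of the following, with $a,b,c\geq0$.
\[
\begin{array}{c|l|c|l|l}
\text{type}&\chi&m_{12}&R_x&R_y\\ \hline
\mathrm{I}&a\bigl(xy+\frac1x+\frac1y\bigr)+b\bigl(\frac1{xy}+x+y\bigr)&3&1/y&1/x\\[3pt]
\mathrm{II}&(1+y)\bigl(x+\frac1{xy}\bigr)&4&1/y&1/x^2\\[3pt]
\mathrm{III}&\frac{(1+x)^2}{xy}+\frac{y(1+x)}x+\frac cx&3&1+cy+y^2&1+x\\[3pt]
\mathrm{IV}&\frac{x(1+y)^2}y+2y+\frac1y+\frac{1+y}x&5&y/(1+y)&x/(1+x)
\end{array}
\]
The type and the inversions can be read from the support. So, in higher dimension, they do not depend on the values given to the other variables. In type III we call $x$ the \emph{long} variable and $y$ the \emph{short} one.

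\begin{proposition}\label{prop:cryst}
Consider a connected model with $d=3$ and all $m_{ij}$ finite. Then the triangle with angles $\theta_{12},\theta_{13},\theta_{23}$ is crystallographic.
\end{proposition}

\begin{proof}
The triple of orders $(2,4,4)$ is impossible, as the Hessian of $\chi$ would be singular. By Lemma~\ref{lem:sec}, it remains to exclude an order $5$, and the triples $(3,3,4)$ and $(4,4,4)$. Inverting a variable does not change the orders. Call the variables $x,y,z$.

\emph{No pair has type IV.} Otherwise we may write $\chi=z^{-1}M\chi_{\rm IV}(\alpha x,\beta y)+c(z)$, with $M,\alpha,\beta$ rational in $z$. Each of $M\alpha^{\pm1}$, $M\beta^{\pm1}$, $M(\alpha/\beta)^{\pm1}$ and $M\alpha\beta$ is a polynomial of degree at most $2$, and hence so is $M$. View them as binary quadratic forms. Then either $\alpha$ is constant, or $\alpha=\ell_1/\ell_2$ and $M=\ell_1\ell_2$, where $\ell_1,\ell_2$ are independent linear forms with non-negative coefficients. The same holds for $\beta$ and $\alpha/\beta$.

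If $\alpha$ and $\beta$ were both non-constant, then $\beta$ would be proportional to $\alpha$, and $M\alpha\beta$ would not be a form. If both were constant, the model would be disconnected. Since $\chi_{\rm IV}$ is symmetric, we may take $\beta=1$ and $\alpha=\ell_1/\ell_2$. Then
\[
R_y=\frac{\ell_1x}{\ell_1x+\ell_2}.
\]
This takes different values at $z=0$ and $z=\infty$. So the coefficients of $z$ and $1/z$ in $\chi$ are not proportional as functions of $y$. Thus $R_z$ depends on $y$ and $R_y$ depends on $z$, and the pair $(y,z)$ has order at least $3$.

As a function of $z$, $R_y$ has degree one and a pole outside $\{0,\infty\}$. By the table, its zero lies in $\{0,\infty\}$. After an inversion and a central weighting, $\ell_1=z$ and $\ell_2=1+bz$ with $b\geq0$. Up to a function of $x$,
\[
\chi=\frac{y\,(1+(x+b)z)^2}{xz}+\frac{1+(x+b)z}{y}+\Bigl(2x+\frac{b^2}x+c_+\Bigr)z+\Bigl(\frac1x+c_-\Bigr)\frac1z,\qquad c_\pm\geq0 .
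\]
There are seven steps in $(y,z)$, so this pair has type IV. Comparing coefficients with the table gives $(1/x+c_-)^2=1/(x(x+b))$. This forces $b=c_-=0$, and the coefficient of $z$ then gives $c_+=0$. Now $\chi$ is a function of $y$ and $xz$ only, contrary to (H1).

\emph{If all three orders are at least $3$ and $(x,y)$ has type II, then no pair has type III.} Write
\[
\chi=(1+\beta y)\Bigl(px+\frac r{xy}\Bigr)+c(z),\qquad R_x=\frac r{py},\qquad R_y=\frac r{\beta px^2},
\]
where $p,r,\beta$ are functions of $z$.

Suppose first that $\beta$ is not constant. For generic $y$, the coefficients of $x$ and $1/x$ have a common zero $z\in\C^*$ that is neither a zero nor a pole of $R_x$. This does not happen in type III, so $(x,z)$ has type I or II. Then neither $\beta p$ nor $r$ contains both $z$ and $1/z$. These give the coefficients of $y$ and $1/y$, so $(y,z)$ does not have type III either.

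Suppose now that $\beta$ is constant. If $r/p$ is a monomial, we are done. Otherwise $(y,z)$ has type III. The coefficient of $y^0$ is $B=px+\beta r/x+c(z)$.
\begin{itemize}
\item If $z$ is long, then $p$ or $r$ contains both $z$ and $1/z$. So does $B$, which type III forbids.
\item If $z$ is short, rescale and possibly invert $z$ so that $p$ and $r$ are, in some order, multiples of $1/z$ and $1/z+c'+z$. Type III requires the coefficient of $1/z$ in $B$ to be twice that of $z$. But their ratio is unbounded as $x$ varies.
\end{itemize}

Thus all three pairs have type I or II, and the three numbers \eqref{eq:cartan} for $(i,j)=(1,2),(2,3),(3,1)$ are integers. Their product is $8\cos\theta_{12}\cos\theta_{23}\cos\theta_{31}$. Hence the number of orders equal to $4$ is even.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}

Assume (a). Then $\Gamma$ is a tree, since it is the graph of a finite Coxeter system. By Lemma~\ref{lem:sec}, every section has the Weyl property.

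We use the list of connected three-dimensional models with the Weyl property in \cite[Section~5]{EHR}. For a path $i-j-k$, it gives two possibilities. In the first, $R_i,R_j,R_k$ are monomials in the adjacent variables. In the second, up to central weighting, reversal and exchange of $i$ and $k$,
\begin{equation}\label{eq:A3}
R_i=x_j,\qquad R_j=x_i(1+x_k),\qquad R_k=1+(c+x_i)x_j+x_j^2/x_i .
\end{equation}

\begin{lem}\label{lem:struct}
Either every $R_j$ is a monomial, or the following holds after renumbering and possibly reversing the model. For each $j<d$, $R_j$ is a monomial in $x_1,\dots,x_{d-1}$ times a function of $x_d$ that has a finite non-zero limit at $\infty$.
\end{lem}

\begin{proof}
Call $k$ special if it is the long variable of an edge of type III. Every three-vertex path containing that edge has the form \eqref{eq:A3}. So $k$ is a leaf, and $R_k$ depends on all variables at distance $2$. By Lemma~\ref{lem:sec}(ii), it depends on all variables at distance at least $2$. Two special vertices would be non-adjacent and would depend on each other, which the same lemma forbids. So there is at most one edge of type III.

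Conversely, suppose that $R_k$ depends on a non-adjacent variable. Applying Lemma~\ref{lem:sec}(ii) along the path to $k$, we find that it depends on a variable at distance $2$. Hence $k$ is special.

If there is no special vertex, all $R_j$ are therefore monomials. Otherwise, number the special vertex $d$. The only non-monomial factor in $R_1,\dots,R_{d-1}$ belongs to the neighbour of $d$. It is $1+\alpha x_d$ or $\alpha x_d/(1+\alpha x_d)$, and reversal exchanges these two forms.
\end{proof}

Let $\mathcal A_i=\{x\in(0,\infty)^d:x_i^2\geq R_i(x)\}$. This is the set on which $\varphi_i$ does not increase $x_i$. Let $\ell$ be the length function of $G$. The next proof is Tits' induction for linear Coxeter groups \cite[Section~5.4]{Hu}, which needs linearity only in rank two.

\begin{lem}\label{lem:tits}
If $x\in\bigcap_j\mathcal A_j$ and $\ell(\varphi_ig)>\ell(g)$, then $g(x)\in\mathcal A_i$. Consequently, no coordinate increases when the letters of a reduced word are applied to $x$ one after another.
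\end{lem}

\begin{proof}
Take first $d=2$. In logarithmic coordinates, the level curves of $\chi$ are closed and strictly convex. On each of them the finite dihedral group acts as a linear one, up to conjugation. Each $\mathcal A_i$ cuts out an arc between the two fixed points of $\varphi_i$. So $\mathcal A_1\cap\mathcal A_2$ cuts out a union of fundamental arcs, and their number does not depend on the level. Linearizing at $\boldsymbol{x_0}$ shows that this number is $m_{12}\theta_{12}/\pi=1$. The statement is then the usual one for dihedral groups.

In general, argue by induction on $\ell(g)$. For $g\neq1$, choose $j$ with $\ell(\varphi_jg)<\ell(g)$. Write $g=hg'$, where $h\in\langle\varphi_i,\varphi_j\rangle$ and $g'$ has minimal length in its coset. By induction, $g'(x)\in\mathcal A_i\cap\mathcal A_j$. Since $\ell(\varphi_ih)>\ell(h)$, the planar case concludes the proof.
\end{proof}

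\begin{lem}\label{lem:orth}
With the normalization of Lemma~\ref{lem:struct}, $[x^q]\,g(x)^p=0$ for all $g\neq1$ and $p,q\in\Z_{>0}^d$.
\end{lem}

\begin{proof}
Let $J=\{1,\dots,d\}$ in the monomial case, and $J=\{1,\dots,d-1\}$ otherwise. Put $G_J=\langle\varphi_j:j\in J\rangle$. By \eqref{eq:cartan}, the exponents of the variables $x_J$ in the $R_j$, $j\in J$, are the negatives of the off-diagonal entries of a Cartan matrix. So $G_J$ acts on the exponents of $x_J$ as a Weyl group acts on its weight lattice. The vector $p_J$ is strictly dominant, and its other images are not. This settles the case $g\in G_J$.

Let $g\notin G_J$. Fix $x_J>0$ and let $x_d\to\infty$. The $J$-coordinates of the $G_J$-orbit of $x$ stay in a compact subset of $(0,\infty)^J$. Choose $x'=h(x)$ in this orbit with the largest product of coordinates. Then $x'\in\mathcal A_j$ for $j\in J$, and also $x'\in\mathcal A_d$ when $x_d$ is large.

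Now $g(x)=gh^{-1}(x')$, and a reduced word for $gh^{-1}$ contains $\varphi_d$. Just after $\varphi_d$ is first applied, the $J$-coordinates are bounded and the last one is $O(1/x_d)$. By Lemma~\ref{lem:tits}, this remains true to the end. Hence $g(x)^p\to0$, so its expansion contains only negative powers of $x_d$.
\end{proof}

Put $\Psi_p=\sum_g\varepsilon(g)g(x)^p$. If $p_i=0$, the terms $g$ and $\varphi_ig$ cancel, so $\Psi_p=0$. Since $\chi$ is invariant, $\chi\Psi_p=\sum_sw(s)\Psi_{p+s}$. By Lemma~\ref{lem:orth}, $[x^q]\Psi_p=\delta_{pq}$ for $p,q\in\Z^d_{>0}$. Therefore $[x^q]\chi^n\Psi_p$ has the same boundary values, recurrence and initial values as $e(p-\mathbf1,q-\mathbf1;n)$. This proves (b).

Assume (b). The expansions of the finitely many functions $g(z)_i$ converge on a common torus $1\ll|z_1|\ll\dots\ll|z_d|$. For small $u,x,t$, summing \eqref{eq:os} gives
\[
E(u,x;t)=\frac1{(2\pi i)^d}\oint\frac1{1-t\chi(z)}\sum_{g\in G}\varepsilon(g)\prod_{i=1}^d\frac{g(z)_i}{1-u_i\,g(z)_i}\,\frac{dz_i}{z_i(z_i-x_i)} .
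\]
An integral of a rational function over a fixed cycle is D-finite in the parameters; see for instance \cite{Li}. This proves (c).\qed

\section{Proof of Theorem~\ref{thm:3}}

We use the following standard facts. D-algebraicity in a variable is preserved by sums, products, analytic continuation and specialization of the other variables. If $f$ is D-algebraic in each of several variables, then its mixed derivatives in those variables generate a field of finite transcendence degree.

We also use a \emph{limit principle}. Suppose that $f_1,\dots,f_k$ are algebraically dependent over $\C$. Evaluate them along a sequence of substitutions, and multiply each by a sequence of non-zero constants. If the results converge, then the limits are algebraically dependent. Indeed, we can normalize the rescaled relations, which have bounded degree, and extract a convergent subsequence. In particular, D-algebraicity passes to locally uniform limits of affine rescalings of a holomorphic function.

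For an unconstrained walk $0=S_0,\dots,S_n$, let $M_n$ be the coordinatewise minimum. Its translate by $P$ stays in $\N^d$ exactly when $P\geq-M_n$. Hence
\begin{equation}\label{eq:W}
W:=E\prod_{i=1}^d(1-u_ix_i)=\sum_{\text{walks}}(\text{weight})\ t^n\,u^{-M_n}\,x^{S_n-M_n}.
\end{equation}
Setting $u_k=1/x_k$ with $x_k>0$ gives the series $W$ of a section. So \emph{property (d) passes to sections}. We assume (d) from now on.

\subsection{The orders $m_{ij}$ are finite}

This step applies the planar method of \cite{FIM,KR,DHRS,DR} with a movable pole. Suppose that $m_{12}=\infty$. Choose a planar section with infinite group, in variables $x,y$, and normalize $\chi(1,1)=1$. For all but countably many small $t>0$, the curve $\{t\chi=1\}\subset\mathbb P^1\times\mathbb P^1$ is elliptic, and $\varphi_2\varphi_1$ acts on it as a translation of infinite order.

Take $u=(a,0)$ with $a\neq0$ small. Decomposing walks by their last step gives
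\[
(1-t\chi)\,xyE=\frac{xy}{1-ax}-F_1(y)-F_2(x),
\]
with $F_1,F_2$ holomorphic in the unit disc. By (d), $F_2$ is D-algebraic. Let $Z$ and $Z'=\varphi_2Z$ be the points of the curve where $x=1/a$. After changing $F_2$ by a rational function, we may replace $xy/(1-ax)$ by
\[
h=\frac{x\,(y-y(Z'))}{1-ax}.
\]
For generic $a$, the function $h$ has a pole at $Z$, and its other poles lie in $\{y=\infty\}$.

For small $t$, the sets $\{|y|<1\}$ and $\{|x|<1\}$ are non-contractible annuli on the curve, which overlap in an annulus. Lift them to overlapping strips $\Sigma_1,\Sigma_2$ in the universal cover $\C$. Lift $\varphi_i$ to a point reflection preserving $\Sigma_i$. Define $f=F_1$ on $\Sigma_1$ and $f=h-F_2$ on $\Sigma_2$. On $\varphi_1(\Sigma_1\cap\Sigma_2)$ we have
\[
f\circ\varphi_2\varphi_1-f=b,\qquad b=h\circ\varphi_2\varphi_1-h\circ\varphi_1 .
\]
This relation continues $f$ meromorphically to $\C$.

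For all but countably many $a$, the pole $\varphi_1Z$ of the elliptic function $b$ is the only pole in its orbit under $\varphi_2\varphi_1$. By \cite[Section~3]{DHRS}, the existence of such a pole implies that no meromorphic solution $f$ is D-algebraic. This is a contradiction, so all $m_{ij}$ are finite.

\subsection{The Brownian limit}

Suppose that $\theta_{ij}\neq\pi/m_{ij}$ for a pair in a component with at least three vertices. This pair is an edge, so it belongs to a connected triple. Pass to the section on that triple. By Lemma~\ref{lem:sec} and Proposition~\ref{prop:cryst}, its triangle $T$ is crystallographic and has an angle $2\pi/3$ or $3\pi/4$. We will contradict Theorem~\ref{thm:4}.

After a central weighting, $\boldsymbol{x_0}=\mathbf 1$ and $\chi(\mathbf 1)=1$. Let $\mathcal C$ be the Euclidean cone over $T$. As coordinates on $\mathcal C$ we use the distances $z_1,z_2,z_3$ to its faces, and we write $r$ for the distance to the apex. In \eqref{eq:W}, set
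\[
u_i=1-\delta\eta_i/\sigma_i,\qquad x_i=1-\delta\xi_i/\sigma_i,\qquad t=1-\delta^2\lambda/2 .
\]
For positive $\eta,\xi,\lambda$, the quantity $(1-t)W$ is the expectation of $u^{-M_n}x^{S_n-M_n}$ at a geometric time. By Donsker's theorem, it converges as $\delta\to0$ to the corresponding expectation for Brownian motion at an exponential time. The convergence is locally uniform when all real parts are positive, by Vitali's theorem.

Integrating over the starting point, as in \eqref{eq:W}, identifies the limit as a constant times $\lambda\prod_i(\eta_i+\xi_i)\,\mathcal G$, where
\[
\mathcal G(\eta,\xi,\lambda)=\int_{\mathcal C}e^{-\eta\cdot z}\,(\lambda-\Delta)^{-1}e^{-\xi\cdot z}\,dz
\]
and $\Delta$ is the Dirichlet Laplacian of $\mathcal C$. By the limit principle, $\mathcal G$ is D-algebraic in each $\xi_i$. It is symmetric in $\eta$ and $\xi$, so it is also D-algebraic in each $\eta_i$.

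For an eigenfunction $f$ of $T$ with frequency $\mu$, put
\[
a_f(\eta;k)=\int_{\mathcal C}e^{-\eta\cdot z}\,r^{-1/2}J_\mu(kr)\,f(z/r)\,dz,\qquad a_f(\eta)=a_f(\eta;1).
\]
Separation of variables and the Hankel transform give
\[
\mathcal G=\int_0^\infty\sum_f a_f(\eta;k)\,a_f(\xi;k)\,\frac{k\,dk}{\lambda+k^2},
\]
where $f$ runs over a real orthonormal eigenbasis.

The power series of $J_\mu(kr)$ is dominated by $(|k|r/2)^\mu e^{|k|r}/\Gamma(\mu+1)$. Together with Weyl's law, this shows that the sum is holomorphic near $k=1$ when the $\eta_i$ and $\xi_i$ have large real parts. So $\mathcal G$ continues to $\lambda=-1$ from both half-planes. The two continuations differ by a non-zero multiple of $\sum_fa_f(\eta)a_f(\xi)$.

The isometries of $T$ permute the $z_i$. Averaging over the corresponding permutations of $\xi$, we conclude that
\[
\Phi(\eta,\xi)=\sum_{f\text{ symmetric}}a_f(\eta)\,a_f(\xi)
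\]
is D-algebraic in each of its variables.

\subsection{A field of finite transcendence degree}

The next lemma uses the classical recursion for the coefficients of a D-algebraic series, as in Ostrowski's work on Dirichlet series \cite{Os}.

\begin{lem}\label{lem:field}
For each class modulo $\Z$ of symmetric frequencies, one can choose a symmetric eigenfunction $f\neq0$ with frequency in that class, so that the chosen $a_f$ and all their derivatives generate a field of finite transcendence degree over $\C$.
\end{lem}

\begin{proof}
Fix $\xi\in(0,\infty)^3$. The function $a_f(\xi/s)$ is $s^{\mu+5/2}$ times a power series in $s^2$. Its first coefficient is a non-zero multiple of the Laplace transform of $r^{\mu-1/2}f$ at $\xi$. Choose $\xi$ so that this is non-zero for every $f$ in the basis. For small $s>0$ we get a convergent expansion
\[
F(s,\eta):=\Phi(\eta,\xi/s)=\sum_\alpha c_\alpha(\eta)\,s^\alpha ,
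\]
where the exponents are positive and tend to infinity. If $\mu$ is the least symmetric frequency in its class, then $c_{\mu+5/2}=a_f$ for a non-zero symmetric eigenfunction $f$ of frequency $\mu$. These are the functions we choose.

Let $\vartheta=s\partial_s$. There is a non-zero polynomial $P$ over $\C$ with $P(F,\vartheta F,\dots,\vartheta^nF)=0$. Take $P$ of minimal degree, so that the series $(\partial_jP)(F,\dots,\vartheta^nF)$ are not all zero. Write
\[
\sum_{j=0}^n(\partial_jP)(F,\dots,\vartheta^nF)\,X^j=s^\gamma L(X)+\text{higher powers of }s,\qquad L\neq0 .
\]
Let $F_{<\alpha}$ be the sum of the terms of $F$ with exponent less than $\alpha$. For $\alpha>\gamma$, Taylor's formula gives
\[
[s^{\alpha+\gamma}]\,P(F_{<\alpha},\dots,\vartheta^nF_{<\alpha})=-L(\alpha)\,c_\alpha .
\]
So, for all large $\alpha$, the function $c_\alpha$ is a rational function of the earlier coefficients. Hence finitely many $c_\alpha$ generate a field containing them all.

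Finally, $c_\alpha=\lim_{s\to0}s^{-\alpha}(F-F_{<\alpha})$. By induction and the limit principle, each $c_\alpha$ is D-algebraic in each $\eta_i$. Adjoining the derivatives of the finitely many generators therefore keeps the transcendence degree finite.
\end{proof}

\subsection{Different classes give independent functions}

The following is a form of the Goursat--Kolchin--Ribet criterion \cite[Section~1.8]{Ka}.

\begin{lem}\label{lem:gkr}
Let $V_1,\dots,V_n$ be two-dimensional spaces of germs, stable under analytic continuation along the loops of a domain. Suppose that the monodromy is Zariski dense in each $\mathrm{PGL}(V_i)$. Suppose also that, for some loop, the numbers $\mathrm{tr}^2/\det$ on the $V_i$ are distinct. Then any non-zero $y_1\in V_1,\dots,y_n\in V_n$ are algebraically independent over $\C$.
\end{lem}

\begin{proof}
All automorphisms of the algebraic group $\mathrm{PGL}_2$ are inner. By Goursat's lemma and the assumption on traces, the Zariski closure of the monodromy maps onto $\mathrm{PGL}(V_i)\times\mathrm{PGL}(V_j)$ for all $i\neq j$. It therefore contains $\prod_i\mathrm{SL}(V_i)$. A polynomial relation between the $y_i$ persists under this group, so it holds on all of $\prod_iV_i$. Evaluation at a generic point shows that it is trivial.
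\end{proof}

We also recall Schwarz's criterion for a second-order Fuchsian equation with three singular points and exponent differences $e_1,e_2,e_3$. Its projective monodromy is Zariski dense unless it is reducible, dihedral, or one of the groups $\mathfrak A_4,\mathfrak S_4,\mathfrak A_5$. These cases require, respectively, that some $\pm e_1\pm e_2\pm e_3$ is an odd integer, that two of the $e_i$ lie in $\frac12+\Z$, or that all $60e_i$ are integers.

Let $v$ be a vertex of $T$ with angle $\theta$. Use polar coordinates $(\rho,\psi)$ at $v$, with $0\leq\psi\leq\theta$. An eigenfunction of frequency $\mu$ has near $v$ the expansion
\begin{equation}\label{eq:modes}
f=\sum_{\kappa\in\frac\pi\theta\Z_{>0}}c_\kappa\,Y_\kappa(\rho)\sin\kappa\psi,\qquad
Y_\kappa=\tan^\kappa\tfrac\rho2\ \,{}_2F_1\bigl(\tfrac12-\mu,\tfrac12+\mu;1+\kappa;\sin^2\tfrac\rho2\bigr).
\end{equation}
As $\kappa\to\infty$, the hypergeometric factor tends to $1$, uniformly for small complex $\rho$. The $c_\kappa$ grow at most exponentially. We say that the exponent $\kappa$ is \emph{present} if $c_\kappa\neq0$.

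By Theorem~\ref{thm:4}, infinitely many of the eigenfunctions chosen in Lemma~\ref{lem:field} can be selected so that $120\mu\notin\Z$, and so that the numbers $2\mu$ are distinct modulo $\Z$, even up to sign. We show that they contradict Lemma~\ref{lem:field}.

\emph{Case 1: some angle of $T$ differs from $2\pi/3$.} Let $v$ be its vertex, on the edge $z_1=z_2=0$. All exponents at $v$ lie in $\frac13\Z$. Let $\kappa$ be the least exponent present in $f$, let $N\geq\kappa$ be an integer, and put $\sigma=N-\kappa+\frac12$. On the edge we have $r=bz_3$ for a constant $b$.

Since $|f|\leq C\rho^\kappa$, rescaling $z_1,z_2$ by $L$ and applying dominated convergence gives
\[
\lim_{L\to\infty}L^{\kappa+2}\,(\partial_{\eta_3}^Na_f)(L\beta_1,L\beta_2,b\zeta)=C_f(\beta)\,y_f(\zeta),\qquad
y_f(\zeta)=\int_0^\infty e^{-\zeta r}r^{\sigma-1}J_\mu(r)\,dr .
\]
Here $C_f$ is the Laplace transform of a non-zero harmonic function on the wedge. We fix $\beta$ so that no $C_f(\beta)$ vanishes. Bessel's equation gives
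\[
(\zeta^2+1)y_f''+(2\sigma+1)\zeta y_f'+(\sigma^2-\mu^2)y_f=0 .
\]
The exponent differences at $i,-i,\infty$ are $N-\kappa$, $N-\kappa$ and $2\mu$. By Schwarz's criterion and Lemma~\ref{lem:gkr}, applied to a loop around $\infty$, the $y_f$ are algebraically independent. By the limit principle, so are the $\partial^N_{\eta_3}a_f$. This contradicts Lemma~\ref{lem:field}.

\emph{Case 2: all angles equal $2\pi/3$.} A symmetric $f$ is even about each bisector, so only exponents in $\frac32+3\Z$ are present. We take two successive leading terms.

First replace $\eta$ by $L\eta$ and let $L\to\infty$. The leading coefficient of $a_f$ is a multiple of the Laplace transform of $U=r^{\mu-1/2}f$. Then let $\eta_1\to\infty$. Since $|U|\leq Cz_1r^{\mu-3/2}$, the new leading coefficient is the Laplace transform of $\partial_1U(0,z_2,z_3)$. At $(\eta_2,\eta_3)=(1-\zeta,-\zeta)$, with $\zeta<0$, this is a non-zero multiple of
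\[
y_f(\zeta)=\int_0^1\partial_1U(0,s,1-s)\,(s-\zeta)^{-\mu-1/2}\,ds .
\]

By \eqref{eq:modes}, $\partial_1U(0,s,1-s)=\sqrt{s(1-s)}\,h(s)$, where $h$ is holomorphic in a convex neighbourhood $\Omega$ of $[0,1]$. We have $h\neq0$ by unique continuation, and hence $y_f\neq0$.

When $\zeta$ moves in $\Omega\setminus\{0,1\}$, the contour can be deformed inside $\Omega$. So the branches of $y_f$ span a quotient of the two-dimensional twisted homology of $\Omega\setminus\{0,1,\zeta\}$, whose monodromy does not depend on $h$. For $h=1$ this is Euler's integral for a hypergeometric equation with exponent differences $\mu-1$, $\mu-1$ and $2$. By Schwarz's criterion, its monodromy is projectively Zariski dense. In particular it is irreducible, so the quotient is the whole space.

Lemma~\ref{lem:gkr}, applied to a loop around $0$, shows that the $y_f$ are algebraically independent. So are the $a_f$, again contradicting Lemma~\ref{lem:field}. This proves Theorem~\ref{thm:3}, given Theorem~\ref{thm:4}.\qed

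\section{Proof of Theorem~\ref{thm:4}}

The normals to the sides of $T$ can be given lengths $1$ or $\sqrt2$ so that their Cartan numbers are integers. The reflections in the sides therefore generate a finite irreducible crystallographic group, of type $A_3$ or $B_3$. Its normalizer in $O(3)$ is the symmetry group $\mathcal O$ of a cube. Thus $\mathcal O$ contains the reflections in the sides and the isometries of $T$.

A vertex of angle $2\pi/3$ lies on an axis of order $3$, and a vertex of angle $3\pi/4$ lies on an axis of order $4$. Two vertices with the same angle are exchanged by an isometry of $T$.

Non-integer exponents in \eqref{eq:modes} occur only at obtuse vertices. For the angle $2\pi/3$ they lie in $\frac32+3\N$. For the angle $3\pi/4$ they form two families,
\[
\mathcal K_1=\tfrac43+4\N,\qquad\mathcal K_2=\tfrac83+4\N .
\]

\subsection{A Green identity}

We apply rotation operators to an eigenfunction and integrate by parts. For two-valued eigenfunctions on the sphere, this idea is due to Taubes and Wu \cite{TW} and to Chen and He \cite{CH}, who deduced bounds on vanishing orders and multiplicities. The quartic invariant operator was used on the Kreweras triangle by Biroli \cite{Bi}. Here the invariant of degree nine plays the main role.

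\begin{lem}\label{lem:green}
Let $f$ be a symmetric eigenfunction in which no non-integer exponent less than $6$ is present. Then no vertex has two non-integer exponents present, equal or not, whose sum is an integer.
\end{lem}

\begin{proof}
The group $\mathcal O$ acts on $\mathfrak{so}_3\simeq\R^3$ through the rotations of the cube. It fixes
\[
I_4=X_1^4+X_2^4+X_3^4,\qquad I_6=(X_1X_2X_3)^2,\qquad I_9=X_1X_2X_3\prod_{i<j}(X_i^2-X_j^2).
\]
Symmetrization turns a product $I$ of these polynomials into a differential operator $D$ on the sphere, which commutes with $\mathcal O$ and with the Laplacian.

Across each open side, $f$ extends as an odd function. So $Df$ vanishes on the open sides, and it solves the same equation as $f$. By Green's formula, the sum over the vertices of the fluxes
\[
\omega_v(Df,f)=\int_0^\theta\bigl(Df\,\partial_\rho f-f\,\partial_\rho Df\bigr)\sin\rho\,d\psi\qquad(\rho\text{ small})
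\]
is zero. Vertices with equal angles have equal fluxes, because $f$ is symmetric.

We compute the flux at an obtuse vertex $v$. Let $L_0=-i\partial_\psi$, and let $L_\pm$ be the associated raising and lowering operators. For $\alpha\notin\Z$, put $e_\alpha=Y_\alpha e^{i\alpha\psi}$ and $s_\alpha=Y_\alpha\sin\alpha\psi$. With a suitable normalization, $L_-e_\alpha=\alpha e_{\alpha-1}$, and $L_+e_\alpha$ is a multiple of $e_{\alpha+1}$.

On solutions of the eigenvalue equation, $D$ is a sum of terms $L_-^kq_k(L_0)$ and of similar terms with $L_+$. Here $\deg q_k\leq\deg I-k$. The coefficients of maximal degree are those of $I$ restricted to the conic $X_1^2+X_2^2+X_3^2=0$. They are read at the two points of the conic orthogonal to $v$. In particular:
\begin{itemize}
\item if $I$ has degree $n$ and is non-zero at these points, then $q_n$ is a non-zero constant;
\item if $I$ has degree $n+1$ and vanishes there, then $q_{n+1}=0$, and $q_n$ has degree exactly one when the zeros are simple.
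\end{itemize}
For an axis of order $3$, the points are $(1,e^{\pm2\pi i/3},e^{\mp2\pi i/3})$. There $I_4=0$ and $I_6I_9\neq0$. For an axis of order $4$, the points are $(1,\pm i,0)$. There $I_4\neq0$ and $I_9$ has simple zeros.

Since $D$ commutes with the reflections in the two sides at $v$, the function $Ds_\kappa$ is a combination of $s_\alpha$ with $\alpha\in\frac\pi\theta\Z$. The coefficient of $s_{\kappa-k}$ is $\kappa(\kappa-1)\cdots(\kappa-k+1)\,q_k(\kappa)$. Moreover, $\omega_v(s_\alpha,s_\kappa)$ equals $-\theta\kappa$ if $\alpha=-\kappa$, and is zero otherwise. Terms with integer exponents are smooth at $v$ and contribute nothing. Therefore
\begin{equation}\label{eq:flux}
\omega_v(Df,f)=\theta\sum_{k}\ \sum_{\substack{\kappa+\kappa'=k\\ \kappa,\kappa'\notin\Z}}c_\kappa c_{\kappa'}\,\pi_k(\kappa)\,q_k(\kappa),\qquad \pi_k(\kappa)=\prod_{j=0}^k(\kappa-j).
\end{equation}

Suppose the lemma is false. Let $n$ be the least integer of the form $\kappa+\kappa'$, with $\kappa,\kappa'$ non-integer exponents present at one vertex. Then $n\geq12$. At a vertex of angle $2\pi/3$, the least such sum lies in $3+6\Z$. At a vertex of angle $3\pi/4$, it lies in $4\Z$. So $n$ is attained for only one of the two angles.

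If this angle is $2\pi/3$, take $I=I_9I_6^{(n-9)/6}$. At the vertices with this angle, \eqref{eq:flux} reduces to the single non-zero term $\kappa=\kappa'=n/2$. At the other vertices it vanishes.

If the angle is $3\pi/4$, take $I=I_9I_4^{(n-8)/4}$, of degree $n+1$. Then $q_k=0$ for $k>n$ at every obtuse vertex, so only the vertices of angle $3\pi/4$ contribute. There $\kappa\in\mathcal K_1$ and $\kappa'\in\mathcal K_2$ are unique, and $\pi_n(\kappa')=-\pi_n(\kappa)$. The flux is
\[
\theta\,c_\kappa c_{\kappa'}\,\pi_n(\kappa)\bigl(q_n(\kappa)-q_n(\kappa')\bigr)\neq0 .
\]
In both cases the total flux is non-zero, a contradiction.
\end{proof}

The non-integer exponents less than $6$ are $\frac32,\frac92,\frac43,\frac83,\frac{16}3$. So each space $V$ of symmetric eigenfunctions of a given frequency has a subspace $V'$, of codimension at most $5$, with two properties:
\begin{itemize}
\item at a vertex of angle $2\pi/3$, only integer exponents are present in $V'$;
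\item at a vertex of angle $3\pi/4$, one of $\mathcal K_1,\mathcal K_2$ is absent from all of $V'$.
\end{itemize}
For the second property, note that a vector space is not the union of two proper subspaces.

Suppose now that the symmetric frequencies lie in finitely many classes modulo $\Z$. Then an interval of length $R\geq1$ contains $O(R)$ distinct symmetric frequencies. Put $\mathcal N=(\frac14-\Delta_T)^{1/2}$, where $\Delta_T$ is the Dirichlet Laplacian of $T$.

\subsection{Triangles with an angle $2\pi/3$}

Near a vertex with this angle, consider the functions
\[
\sin(j\pi\rho/\epsilon)\,\sin\kappa\psi\quad\text{on }\epsilon\leq\rho\leq2\epsilon,\qquad j\geq1,\quad\kappa\in\tfrac32+3\N,
\]
where $\epsilon$ is small. Copy them to the other vertices with the same angle, and extend them by zero. They are symmetric, and orthogonal to every $V'$.

For large $\Lambda$, they span a space containing a subspace of dimension at least $c\Lambda^2$ on which $\|\mathcal Nh\|\leq\Lambda\|h\|$. Orthogonality to all symmetric eigenfunctions of frequency at most $2\Lambda$ imposes only $O(\Lambda)$ further conditions. A non-zero $h$ satisfying them has $\|\mathcal Nh\|\geq2\Lambda\|h\|$, a contradiction.

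\subsection{Triangles with no angle $2\pi/3$}

Now $T$ has a vertex $v$ of angle $3\pi/4$. A second such angle would force the third angle to be obtuse, giving the denominators $(4,4,4)$. So the other two angles are not obtuse. They are distinct by the list of denominators, so every eigenfunction is symmetric.

Choose coordinates adapted to the cube, with $v=(0,0,1)$. The opposite side lies in a mirror that misses $v$. This mirror is not $X_3=0$, since $T$ does not have two right angles. We may take it to be $X_3=X_1$. Its nearest point to $v$ is at distance $\pi/4$, and lies on the closed side because the base angles are not obtuse. The azimuth $\psi_*$ of this point is a multiple of $\pi/4$. Reversing the orientation if necessary, $\psi_*\in\{0,\pi/4\}$.

Let $B=\{\rho<\pi/4\}\cap T$. For $j=1,2$, let $\Pi_j$ be the orthogonal projection onto the functions supported in $B$ whose angular modes $\sin\kappa\psi$ have $\kappa\in\mathcal K_j$. Each $V'$ is killed by $\Pi_1$ or by $\Pi_2$. Hence, for all $\tau$ and $\Lambda$ and all $R\geq1$,
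\begin{equation}\label{eq:rank}
\operatorname{rank}\bigl(\Pi_1\,e^{-i\tau\mathcal N}\,\mathbf 1_{[\Lambda-R,\Lambda+R]}(\mathcal N)\,\Pi_2\bigr)\leq CR .
\end{equation}
We contradict this by showing that one reflection in the opposite side converts $\mathcal K_2$ into $\mathcal K_1$.

Fix a small $\epsilon>0$, put $\tau=3\epsilon$, and fix a smooth $b\neq0$ supported in $(\frac\pi4-2\epsilon,\frac\pi4-\epsilon)$. Let $g$ be a finite combination of the $\sin\kappa\psi$ with $\kappa\in\mathcal K_2$, and put
\[
h_\Lambda=b(\rho)\,g(\psi)\,e^{i\Lambda\rho},\qquad F_\Lambda=e^{-i\tau\mathcal N}h_\Lambda .
\]
We have $\|(\mathcal N^2-\Lambda^2)h_\Lambda\|\leq C_b\Lambda\|g\|+O_g(1)$. So the part of $h_\Lambda$ with frequencies outside $[\Lambda-R,\Lambda+R]$ has norm at most $C_b\|g\|/R+o(1)$. By \eqref{eq:rank} and compactness, every space of such $g$ with dimension greater than $CR$ contains a unit vector with
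\begin{equation}\label{eq:small}
\liminf_{\Lambda\to\infty}\|\Pi_1F_\Lambda\|\leq C_b/R .
\end{equation}

We now compute $F_\Lambda$ by first-order geometric optics. At time $\tau$ the outgoing wave has left $B$. Only its odd reflection in the opposite side lies in $B$. Let $(\rho^*,\psi^*)$ be the polar coordinates of the mirror image of a point of $B$. Then, in $L^2(B)$,
\[
F_\Lambda=-b(\rho^*-\tau)\Bigl(\frac{\sin(\rho^*-\tau)}{\sin\rho^*}\Bigr)^{1/2}g(\psi^*)\,e^{i\Lambda(\rho^*-\tau)}+o(1).
\]
Writing $\psi=\psi_*+s$, we have
\[
\cos\rho^*=\sin\rho\cos s,\qquad\tan(\psi^*-\psi_*)=\tan\rho\,\sin s .
\]
So the main term is supported where $s$ is small, and its angular frequency $\Lambda\,\partial_s\rho^*$ has the sign of $s$.

Extend functions of $\psi$ to odd functions of period $3\pi/2$, and put $\jmath=e^{2\pi i/3}$. On positive angular frequencies, $\Pi_1$ acts by
\[
F(\psi)\mapsto\frac13\sum_{k=-1}^1\jmath^{-k}F(\psi+k\pi/2).
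\]
On negative frequencies it acts by the conjugate formula. For small $s>0$ only positive frequencies contribute. Up to $o(1)$ in $L^2$, we obtain
\[
\Pi_1F_\Lambda(\rho,\psi_*+s)=\tfrac13\bigl(F_\Lambda(\rho,\psi_*+s)-\gamma F_\Lambda(\rho,\psi_*-s)\bigr),
\]
where $\gamma=0$ if $\psi_*=0$, and $\gamma=\jmath$ if $\psi_*=\pi/4$. So there are an interval $J$ and a constant $c>0$, independent of $g$, such that
\[
\liminf_{\Lambda\to\infty}\|\Pi_1F_\Lambda\|^2\geq c\int_J\bigl|g(\psi_*+s)-\gamma\,g(\psi_*-s)\bigr|^2ds .
\]

Take $g=\sin\kappa\psi$ with $\kappa\in\frac83+8\N\subset\mathcal K_2$. In the two cases, the function inside the modulus is
\[
\sin\kappa s\qquad\text{or}\qquad\tfrac{\sqrt3}2(1-\jmath)\cos\kappa s-\tfrac12(1+\jmath)\sin\kappa s .
\]
Along a sufficiently sparse sequence of $\kappa$, these functions are almost orthogonal on $J$, with norms bounded below. On the infinite-dimensional span of the corresponding $g$, we thus have $\liminf\|\Pi_1F_\Lambda\|\geq c'\|g\|$ with $c'>0$. For large $R$ this contradicts \eqref{eq:small}. Theorem~\ref{thm:4} is proved, and with it Theorems~\ref{thm:3} and~\ref{thm:1}.\qed

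\begin{thebibliography}{99}\small
\bibitem{Bi} M.~Biroli, Capture of a diffusing lamb by three diffusing lions: hidden symmetry and an exact solution, arXiv:2611.35079.
\bibitem{BPRT} B.~Bogosel, V.~Perrollaz, K.~Raschel and A.~Trotignon, 3D positive lattice walks and spherical triangles, \emph{J. Combin. Theory Ser. A} 172 (2020).
\bibitem{BBKM} A.~Bostan, M.~Bousquet-M\'elou, M.~Kauers and S.~Melczer, On 3-dimensional lattice walks confined to the positive octant, \emph{Ann. Comb.} 20 (2016).
\bibitem{BMM} M.~Bousquet-M\'elou and M.~Mishna, Walks with small steps in the quarter plane, \emph{Contemp. Math.} 520 (2010).
\bibitem{BHK} M.~Buchacher, S.~Hofmanninger and M.~Kauers, Walks with small steps in the 4D-orthant, \emph{Ann. Comb.} 25 (2021).
\bibitem{CH} J.~Chen and S.~He, On the existence and rigidity of critical $\Z_2$ eigenvalues, arXiv:2404.05387.
\bibitem{DS} J.~Dahne and B.~Salvy, Computation of tight enclosures for Laplacian eigenvalues, \emph{SIAM J. Sci. Comput.} 42 (2020).
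\bibitem{DrRa} V.~Dragovi\'c and M.~Radnovi\'c, The weighted walks in quadrant with finite groups: an algebro-geometric approach, arXiv:2609.04657.
\bibitem{DEPR} T.~Dreyfus, A.~Elvey Price and K.~Raschel, Enumeration of weighted quadrant walks: criteria for algebraicity and D-finiteness, arXiv:2409.12806.
\bibitem{DHRS} T.~Dreyfus, C.~Hardouin, J.~Roques and M.~F.~Singer, On the nature of the generating series of walks in the quarter plane, \emph{Invent. Math.} 213 (2018).
\bibitem{DR} T.~Dreyfus and K.~Raschel, Differential transcendence \& algebraicity criteria for the series counting weighted quadrant walks, arXiv:1709.06831.
\bibitem{EHR} A.~Elvey Price, E.~Humbert and K.~Raschel, On the finiteness of the group associated with weighted walks in multidimensional orthants, arXiv:2512.24027.
\bibitem{FIM} G.~Fayolle, R.~Iasnogorodski and V.~Malyshev, \emph{Random Walks in the Quarter Plane}, 2nd ed., Springer, 2017.
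\bibitem{GZ} I.~Gessel and D.~Zeilberger, Random walk in a Weyl chamber, \emph{Proc. Amer. Math. Soc.} 115 (1992).
\bibitem{GHR} L.~Gohier, E.~Humbert and K.~Raschel, Enumeration of walks in multidimensional orthants and reflection groups, arXiv:2501.05654.
\bibitem{Hu} J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.
\bibitem{Ka} N.~M.~Katz, \emph{Exponential Sums and Differential Equations}, Princeton University Press, 1990.
\bibitem{KY} M.~Kauers and R.~Yatchak, Walks in the quarter plane with multiple steps, \emph{Proceedings of FPSAC 2015}.
\bibitem{KR} I.~Kurkova and K.~Raschel, On the functions counting walks with small steps in the quarter plane, \emph{Publ. Math. IH\'ES} 116 (2012).
\bibitem{Li} L.~Lipshitz, The diagonal of a D-finite power series is D-finite, \emph{J. Algebra} 113 (1988).
\bibitem{MM} S.~Melczer and M.~Mishna, Asymptotic lattice path enumeration using diagonals, \emph{Algorithmica} 75 (2016).
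\bibitem{MW} S.~Melczer and M.~C.~Wilson, Higher dimensional lattice walks: connecting combinatorial and analytic behavior, arXiv:1810.06170.
\bibitem{Os} A.~Ostrowski, \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen, \emph{Math. Z.} 8 (1920).
\bibitem{TW} C.~H.~Taubes and Y.~Wu, Topological aspects of $\Z/2\Z$ eigenfunctions for the Laplacian on $S^2$, arXiv:2108.05017.
\bibitem{Ya} R.~Yatchak, Automated positive part extraction for lattice path generating functions in the octant, arXiv:1703.06653.
\end{thebibliography}

\end{document}
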